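\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{On $B_{h}[1]$-sets which are asymptotic bases\\ of order less than $1.95h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A set of positive integers is a $B_{h}[1]$-set if its $h$-term sums are all different, apart from the order of the terms. It is an asymptotic basis of order $k$ if its $k$-term sums include all large integers. Kiss and S\'andor showed that the two properties are compatible for $k=2h$. We show that they are compatible for $k=2h-1-\lfloor h/20\rfloor$, and for $k=2h-2$ if $h\ge 10$. We also prove that the optimal order $h+1$ is attained, provided that there are infinite $B_h[1]$-sets with counting function $\gg x^{1/h-\varepsilon}$ for every $\varepsilon>0$.
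\end{abstract}

\section{Introduction}

Let $h,k\ge 2$ be integers. A subset $A$ of an abelian group is a $B_h[1]$-set if the sum $a_1+\dots+a_h$ of $h$ elements of $A$ determines the multiset $\{a_1,\dots,a_h\}$. The $B_2[1]$-sets are the Sidon sets. For a set $A$ of positive integers we write $A(x)=|A\cap[1,x]|$, and we call $A$ an asymptotic basis of order $k$ if all but finitely many positive integers are sums of $k$ elements of $A$. Such a set satisfies $A(x)\gg x^{1/k}$, and it is an asymptotic basis of every larger order.

Let $k(h)$ be the least $k$ for which some $B_h[1]$-set is an asymptotic basis of order $k$. Kiss and S\'andor asked for the value of $k(h)$. They proved that $k(h)\le 2h+1$ in \cite{KS1} and that $k(h)\le 2h$ in \cite{KS2}, where the lower bound $k(h)\ge h+1$ is also recalled. Pilatte \cite{Pi} proved that $k(2)=3$, which answered a question of Erd\H{o}s, S\'ark\"ozy and S\'os. His proof uses a deep theorem of Sawin, and it was refined by Niu \cite{Ni}. Pilatte also remarked that a modification of his argument should give $k(h)\le 2h-1$.

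There is an obstacle to going further. Pilatte's set comes from the construction of Cilleruelo \cite{Ci}, a variant of that of Ruzsa \cite{Ru}. For general $h$, Cilleruelo's $B_h[1]$-sets satisfy
\[
A(x)=x^{\sqrt{(h-1)^2+1}-(h-1)+o(1)}.
\]
This exponent is less than $1/(2h-2)$, so these sets are too thin to be bases of order $2h-2$. In this paper we pass this obstacle by an amount proportional to $h$.

\begin{thm}\label{t1}
For every integer $h\ge 2$ there is a $B_h[1]$-set which is an asymptotic basis of order
\[
2h-1-\left\lfloor \frac{h}{20}\right\rfloor<1.95h.
\]
Moreover, $k(h)\le 2h-2$ for every $h\ge 10$.
\end{thm}

For $h\le 9$ this is the order $2h-1$ that Pilatte proved for $h=2$ and predicted in general. Our proof does not need Sawin's theorem.

We have not been able to decide whether $k(h)=h+1$. Our second result shows that this would follow from a statement about density alone.

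\begin{thm}\label{t2}
Let $k>h\ge 2$ be integers. Suppose that there is a $B_h[1]$-set $S$ of positive integers with $S(x)\gg x^{1/\gamma}$ for all large $x$, where
\[
0<\gamma<h+\frac{(k-h)^2}{k}.
\]
Then there is a $B_h[1]$-set which is an asymptotic basis of order $k$.
\end{thm}

Let $\gamma(h)$ be the infimum of those $\gamma>0$ for which some $B_h[1]$-set has $S(x)\gg x^{1/\gamma}$. Then $h\le\gamma(h)\le k(h)$. Erd\H{o}s conjectured that $\gamma(2)=2$ (see \cite{Ci}), and the equality $\gamma(h)=h$ is open for every $h\ge2$. By Theorem \ref{t2}, even the weaker statement $\gamma(h)<h+1/(h+1)$ implies $k(h)=h+1$. Taking $k=\lceil(1+\varepsilon)h\rceil$, we also see that, as $h\to\infty$,
\[
k(h)=(1+o(1))h\quad\text{if and only if}\quad \gamma(h)=(1+o(1))h.
\]
Two questions suggest themselves. The first is the smallest undecided case, and the second asks for the sharp form of Theorem \ref{t2}.

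\begin{prob}
Is $k(3)$ equal to $4$ or to $5$?
\end{prob}

\begin{prob}
Does $\gamma(h)<k$ always imply $k(h)\le k$?
\end{prob}

Section 2 lists the known results that we use. In Section 3 we reduce the construction of a basis to two counting estimates. The theorems are proved in Sections 4 and 5.

\section{Probabilistic and algebraic tools}

We write $\mathbb{P}$ and $\mathbb{E}$ for probability and expectation, $\{\xi\}$ for the fractional part of $\xi$, and $\|\xi\|$ for its distance to the nearest integer. Implied constants may depend on $h$, $k$ and the other fixed parameters. Besides Chebyshev's estimates for primes and Bertrand's postulate, we need three standard facts. The first follows from monotone convergence. For indicator variables it is the Borel--Cantelli lemma.

\begin{lem}\label{bc}
If $\xi_1,\xi_2,\dots$ are nonnegative random variables with $\sum_m\mathbb{E}(\xi_m)<\infty$, then $\xi_m\to0$ with probability $1$.
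\end{lem}

The second is a case of the Chebotarev theorem for function fields, with the error term given by Weil's theorem. See \cite{Co} or \cite[Section 6.4]{FJ}.

\begin{lem}\label{cheb}
Let $p$ be a prime and let $P,f\in\F_p[T]$ be coprime, with $P$ monic and $\deg f<\deg P=n<p$. Suppose that $P(T)-yf(T)$ has the same Galois group $\Gamma$ over $\F_p(y)$ and over $\overline{\F}_p(y)$. Then the number of $y_0\in\F_p$ for which $P-y_0f$ has $n$ distinct roots in $\F_p$ is $p/|\Gamma|+O_n(\sqrt p)$.
\end{lem}

The third follows from Newton's identities.

\begin{lem}\label{newton}
If $p>h$ is a prime and $r\le h$, then a multiset of $r$ elements of $\F_p$ is determined by $r$ and its first $h$ power sums.
\end{lem}

\section{Auxiliary tools}

Throughout this section $k>h\ge2$ are fixed. We begin with a finite version of our problem.

\begin{lem}\label{gadget}
Let $p$ be a sufficiently large prime, $M=p^h-p$, and let $1\le\kappa\le(\log p)^2$ be an integer. There is a set $\D\subset\Z_M\setminus\{0\}$ with a partition $\D=\D_1\cup\dots\cup\D_\kappa$ such that $\D\cup\{0\}$ is a $B_h[1]$-set in $\Z_M$ and
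\[
\D_{i_1}+\dots+\D_{i_k}=\Z_M\qquad\text{for all }1\le i_1,\dots,i_k\le\kappa.
\]
\end{lem}

The set in the proof is the modular $B_h[1]$-set of G\'omez and Trujillo \cite{GT}, a relative of the Bose--Chowla set \cite{BC}. A similar covering property for the Bose--Chowla set, with $h+2$ summands, is due to Katz \cite{Ka}.

We call a sequence $(A_m)_{m\ge m_0}$ of finite sets of nonnegative integers a \emph{$B_h$-system} if the relations
\[
a_1+\dots+a_r=b_1+\dots+b_r,\qquad r\le h,\qquad a_j,b_j\in A_{m_j}
\]
imply that the pairs $(m_j,a_j)$ and the pairs $(m_j,b_j)$ form the same multiset. Let $\Sigma_kB$ be the set of sums of $k$ distinct elements of $B$. The next lemma turns a $B_h$-system with many $k$-term sums into a basis.

\begin{lem}\label{complete}
Let $\delta>0$ and let $(A_m)$ be a $B_h$-system with $\max A_m\le 2^{(k+o(1))m^2}$. Suppose that, for all large $m$, the set $A_m$ contains at least $2^{\delta m^2}$ pairwise disjoint sets $B$ with $|\Sigma_kB|\ge 2^{(k-o(1))m^2}$, uniformly in $B$. Then $k(h)\le k$.
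\end{lem}

Following Pilatte \cite{Pi}, we shall place auxiliary digits between the digits of the given numbers. In place of his equidistribution theorem we use the classical device of covering by random translates.

We apply Lemma \ref{complete} to random systems. Let $X_m$ $(m\ge m_0)$ be pairwise disjoint finite sets, and say that the elements of $X_m$ have \emph{level} $m$. A \emph{configuration} of \emph{length} $r$ and \emph{type} $(m_1,\dots,m_r)$, where $1\le r\le k$ and $m_1\ge\dots\ge m_r$, is a sequence of pairs
\[
(x_j,y_j)\in X_{m_j}\times X_{m_j}\quad(1\le j\le r)\qquad\text{with}\qquad \{x_1,\dots,x_r\}\cap\{y_1,\dots,y_r\}=\emptyset .
\]
Repetitions among the $x_j$, or among the $y_j$, are allowed. For a configuration and a function $f$ on $\bigcup X_m$ we put
\[
\partial f=\sum_{j=1}^r\bigl(f(x_j)-f(y_j)\bigr).
\]

\begin{lem}\label{crit}
Suppose that $|X_m|\ge2^{(1+\delta)m^2}$ for some $\delta>0$ and all large $m$. Let $a$ be a random function from $\bigcup X_m$ to the nonnegative integers with the following properties.
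\begin{itemize}
\item[(A)] $a(x)\le 2^{km^2+O(m\log m)}$ for $x\in X_m$.
\item[(B)] For every $r\le k$ and every fixed $\mathcal{C}\subset X_m$ with $|\mathcal C|=2^{m^2}$, the expected number of configurations of length $r$, formed by $2r$ distinct elements of $\mathcal C$ and satisfying $\partial a=0$, is at most $2^{rm^2+O(m\log m)}$.
\item[(C)] With probability $1$ there are sets $Y_m\subset X_m$ with $|Y_m|/|X_m|\to1$ such that $\partial a\ne0$ for every configuration of length at most $h$ with terms in $\bigcup Y_m$.
\end{itemize}
Then $k(h)\le k$.
\end{lem}

The function $a$ will be given by its digits. For each $i\ge1$ we shall have a bounded number of \emph{digits of index $i$}. Each is a function $f$ on $\bigcup X_m$ which vanishes on the levels $m<i$ and takes values in $\{0,\dots,V_f-1\}$, where $V_f$ is not random. We order the digits by increasing index, and we let $a(x)$ be the integer with the digits $f(x)$ in the mixed radix system with radices $kV_f$. A sum of at most $k$ such integers produces no carries. Therefore
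\begin{equation}\label{digits}
\partial a=0\quad\text{if and only if}\quad\partial f=0\text{ for every digit }f.
\end{equation}
Property (A) holds if the product of the $V_f$ of index $i$ is at most $2^{k(2i-1)}(2i)^{O(1)}$, because $\sum_{i\le m}(2i-1)=m^2$.

Some of the digits are common to both theorems. Fix $0\le\beta<1$, put $U_i=\lceil2^{\beta(2i-1)}\rceil$, and fix a prime $\pi_i\in(hi^2U_i,\,2hi^2U_i]$. For $x\in X_m$ and $\sqrt m<i\le m$, choose the \emph{label} $u_i(x)$ uniformly from
\[
\{m+i^2u:\ 0\le u<U_i\},
\]
all choices being independent. For other $i$ put $u_i(x)=0$. Thus $u_i(x)<\pi_i$, and a nonzero label determines the level of $x$. The \emph{label digits} of index $i$ are the least nonnegative residues of $u_i(x),u_i(x)^2,\dots,u_i(x)^h$ modulo $\pi_i$. Recovering short fragments of several messages, one position at a time, is an idea that also occurs in multiple access coding \cite{ACN}.

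A configuration is \emph{matched} if, for every $i$, the multisets $\{u_i(x_j)\}_{j}$ and $\{u_i(y_j)\}_j$ coincide. Since nonzero labels determine levels, a matched configuration remains matched if we keep only the pairs whose levels lie in a given set.

\begin{lem}\label{labels}
Fix a configuration of type $(m_1,\dots,m_r)$.
\begin{itemize}
\item[(i)] If $r\le h$ and $\partial f=0$ for all label digits $f$, then the configuration is matched.
\item[(ii)] Let $n_\mu$ be the larger of the number of distinct $x_j$ of level $\mu$ and the number of distinct $y_j$ of level $\mu$. The configuration is matched with probability at most $2^{-\beta\sum_\mu n_\mu\mu^2+O(m_1)}$.
\item[(iii)] If $r\ge h$, all $m_j$ equal $m$, and the $x_j$ are distinct, then the probability that $\partial f=0$ for all label digits $f$ is at most $2^{-h\beta m^2+O(m)}$.
\end{itemize}
\end{lem}

\subsection{Proof of Lemma \ref{gadget}}

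Let $f\in\F_p[T]$ be monic and irreducible of degree $h-1$, with a root $\theta$. If $h\ge5$ is odd, we also require that $f(e-T)\ne f(T)$ for all $e\in\F_p$. This excludes at most $p^{(h+1)/2}=o(p^{h-1})$ polynomials, so such an $f$ exists. The group $\mathcal G=\F_p\times\F_p(\theta)^*$ is cyclic of order $M$. Consider its elements
\[
\iota(a)=(a,\theta-a),\qquad a\in\F_p\setminus\{\theta\}.
\]
If $\iota(a_1),\dots,\iota(a_h)$ and $\iota(b_1),\dots,\iota(b_h)$ have the same sum in $\mathcal G$, then $\prod(T-a_i)-\prod(T-b_i)$ has degree at most $h-2$ and vanishes at $\theta$. It is therefore zero, and so the $\iota(a)$ form a $B_h[1]$-set.

Fix $(\sigma,\chi)\in\mathcal G$. Choose $P=T^{h+1}-\sigma T^h+\cdots\in\F_p[T]$ with $P(\theta)=\chi$. It is coprime to $f$. If $P-y_0f$ has $h+1$ distinct roots in $\F_p$, then their images under $\iota$ have sum $(\sigma,\chi)$. Different values of $y_0$ give disjoint sets of roots.

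Let $\Gamma$ and $\Gamma_0$ be the Galois groups of $P-yf$ over $\F_p(y)$ and over $\overline\F_p(y)$. Then $\Gamma_0$ is a transitive normal subgroup of $\Gamma\le S_{h+1}$. We claim that $\Gamma_0=\Gamma$.

The function $P/f$ has a double pole at infinity, a simple pole at the place $f$, and no other poles. Hence, over the completion $\F_p((1/y))$, the polynomial $P-yf$ is the product of a ramified quadratic factor and an unramified irreducible factor of degree $h-1$. With a suitable numbering of the roots, the inertia group is generated by $(1\,2)\in\Gamma_0$, and the decomposition group preserves $\{1,2\}$ and is transitive on the other roots.

Consider the graph whose edges are the transpositions in $\Gamma_0$. It is invariant under $\Gamma$. The component containing $1$ and $2$ is invariant under the decomposition group, so it is either the whole graph or $\{1,2\}$. In the first case $\Gamma_0=S_{h+1}$ and the claim holds. In the second case all components have two vertices, and $h$ is odd. If $h=3$, then $|\Gamma|\le8$, while the transitive group $\Gamma_0$ properly contains $\langle(1\,2),(3\,4)\rangle$, so the claim holds again.

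Suppose that we are in the second case with $h\ge5$. The stabilizer in $\Gamma$ of the first root fixes the second. Thus $(1\,2)$ induces an automorphism of order $2$ of $\F_p(T)$ which fixes $P/f$. This automorphism fixes the only double pole, so it has the form $T\mapsto e-T$. It permutes the remaining poles, so $f(e-T)=f(T)$, which was excluded. This proves the claim.

By Lemma \ref{cheb}, every element of $\mathcal G$ has at least $p/(2(h+1)!)$ pairwise disjoint representations as a sum of $h+1$ distinct elements $\iota(a)$. Colour the $\iota(a)$ independently and uniformly with $\kappa+1$ colours. The probability that some element of $\mathcal G$ lacks a representation with some prescribed sequence of $h+1$ colours is at most
\[
M(\kappa+1)^{h+1}\exp\left(-\frac{p}{2(h+1)!\,(\kappa+1)^{h+1}}\right)<1 .
\]
So there is a colouring in which the sum of any $h+1$ colour classes, and hence of any $k$, is $\mathcal G$. Translate the set so that one element of the last class becomes $0$, and let $\D_1,\dots,\D_\kappa$ be the other classes. This proves Lemma \ref{gadget}.

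\subsection{Proof of Lemma \ref{complete}}

\textbf{The construction.} Let $g_0=0,g_1,g_2,\dots$ be the greedy $B_h[1]$-sequence. When $g_j$ is chosen, at most $hj^{2h-1}$ values are forbidden, so $g_j\le hj^{2h-1}$. Put
\[
L=2k+2,\qquad G=hL^{4h},\qquad C=h(k+2),\qquad J_n=\Z\cap[L^n,L^{n+1}).
\]
Then $g_j<G^n$ for $j\in J_n$, $n\ge1$. For a large prime $p$, put
\[
M=p^h-p,\qquad W=p^{\lceil2k^2/\delta\rceil},\qquad Q=CMW,\qquad K=\lceil\log_2 (3Q)\rceil .
\]
Since $K=O(\log p)$, we can fix $p$ so that Lemma \ref{gadget} applies with the classes indexed by the integer triples
\[
(u,s,b),\qquad 0\le u<2C,\quad 0\le s\le K,\quad 0\le b<G .
\]
We call these triples colours, and we regard $\D$ as a subset of $\{1,\dots,M-1\}$. If $d\in\D$ has colour $(u,s,b)$, we write $b(d)=b$ and
\[
\tilde d=d+uMW+\lfloor2^{s-1}\rfloor Q^s .
\]
Note that $\tilde d\equiv d\pmod M$. We also put $\tilde0=b(0)=0$.

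A word $(d_0,\dots,d_{n-1})\in\D^n$ has \emph{number} $j$ if $\sum_i b(d_i)G^i=g_j$. A \emph{frame} of length $n$ is a $k$-tuple of words in $\D^n$, of which the first has a number in $J_n$ and the others have number $0$. There are at most $p^{kn}$ such frames.

The hypotheses give $\max A_m=2^{(k+o(1))m^2}$. For large $n$, let $m(n)$ be the largest $m$ with $\max A_m<W^n$. Then $2^{km(n)^2}=W^{n+o(n)}$. By the choice of $W$, at most $2^{(\delta/2+o(1))m^2}$ frames have a length $n$ with $m(n)=m$. Hence to every frame of large length $n$ we can assign one of the given sets $B\subset A_{m(n)}$, using each given subset of each $A_m$ at most once. A random partition shows that we may write $B$ as a disjoint union $B_1\cup\dots\cup B_k$ with
\begin{equation}\label{large}
|B_1+\dots+B_k|\ge k^{-k}|\Sigma_kB|\ge W^{n-o(n)}.
\end{equation}

For every $n$ and every $j\in J_n$, choose independently a uniformly random vector
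\[
\tau_j=(\tau_{j,0},\dots,\tau_{j,n-1})\in\{0,\dots,(k+1)W-1\}^n .
\]
Let $\tau_0$ be the zero vector. Take a frame of large length $n$, let $(d_0,\dots,d_{n-1})$ be its $l$-th word, and let $j$ be the number of this word. For every $a\in B_l$, with base $W$ expansion $a=\sum_{i<n}a_iW^i$, form the positive integer
\begin{equation}\label{elt}
\sum_{i=0}^{n-1}\bigl(\tilde d_i+M(a_i+\tau_{j,i})\bigr)Q^i .
\end{equation}
Let $A$ be the set of all these integers, over all frames and all $1\le l\le k$.

\medskip
\noindent\textbf{The set $A$ is a $B_h[1]$-set.} Suppose that two sums of $h$ integers \eqref{elt} are equal. In each term put $d_i=a_i=\tau_{j,i}=0$ for $i\ge n$. We show by induction on $i$ that the two sides have the same multiset of symbols $d_i$ and the same sum of the numbers $a_i+\tau_{j,i}$.

Assume this for the positions below $i$. Cancel their contributions and divide by $Q^i$. Reduction modulo $M$ and Lemma \ref{gadget} show that the multisets of the $d_i$ agree. Cancel the $\tilde d_i$, divide by $M$ and reduce modulo $CW$. The two sums of the $a_i+\tau_{j,i}$ are congruent, and they lie in $[0,CW)$, so they are equal. This completes the induction.

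Counting the nonzero symbols in each position, we see that the two sides have the same multiset of lengths $n$. They have the same sum of the $g_j$, and hence the same multiset of numbers $j$. Thus the vectors $\tau_j$ cancel, and the two sides have the same sum of the integers $a$. Since $(A_m)$ is a $B_h$-system, the multisets of the pairs $(m(n),a)$ agree. Such a pair determines the integer \eqref{elt}, so the two sums have the same terms.

\medskip
\noindent\textbf{The set $A$ is a basis.} Let $N$ be large, and define $n$ by $3Q^n\le N<3Q^{n+1}$. We may assume that $n\ge K$. Write
\[
N=\sum_{i=0}^{n-1}N_iQ^i+eQ^n,\qquad Q\le N_i<2Q .
\]
Then $0\le e<3Q\le2^K$. Put $u_i=\lfloor N_i/(MW)\rfloor-k$, so that $0\le u_i<2C$. Put $s_i=n-i$ if $2^{n-i-1}$ occurs in the binary expansion of $e$, and $s_i=0$ otherwise. Then $s_i\le K$ and
\[
\sum_{i=0}^{n-1}\lfloor2^{s_i-1}\rfloor Q^{s_i+i}=eQ^n .
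\]

Fix $j\in J_n$, and let $b_0,\dots,b_{n-1}$ be the base $G$ digits of $g_j$. By Lemma \ref{gadget} there are a symbol $d_{1,i}$ of colour $(u_i,s_i,b_i)$ and symbols $d_{2,i},\dots,d_{k,i}$ of colour $(0,0,0)$ whose sum is congruent to $N_i$ modulo $M$. These symbols form a frame, which we fix without reference to the random vectors. The integers
\[
c_i=\frac1M\Bigl(N_i-u_iMW-\sum_{l=1}^kd_{l,i}\Bigr)
\]
satisfy $k(W-1)<c_i<(k+1)W$. Let $B_1,\dots,B_k$ belong to this frame, and let $a^{(l)}\in B_l$. The corresponding $k$ integers \eqref{elt} add up to $N$ if
\[
\tau_{j,i}=c_i-\sum_{l=1}^k a^{(l)}_i\qquad(0\le i<n).
\]
The right-hand sides always form a possible value of $\tau_j$, and different sums $\sum_l a^{(l)}$ give different values. By \eqref{large}, $\tau_j$ takes one of these values with probability at least $(k+1)^{-n}2^{-o(n)}$.

These events are independent for different $j$, and $|J_n|\ge2^n(k+1)^n$. Hence the probability that $N$ is not a sum of $k$ elements of $A$ is at most $\exp(-2^{n-o(n)})$. Fewer than $3Q^{n+1}$ integers $N$ correspond to a given $n$. By Lemma \ref{bc}, $A$ is almost surely an asymptotic basis of order $k$. This proves Lemma \ref{complete}.

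\subsection{Proof of Lemma \ref{crit}}

Fix $\lfloor|X_m|2^{-m^2}\rfloor$ disjoint sets $\mathcal C\subset X_m$ of size $2^{m^2}$. Let $\mathcal N(\mathcal C)$ be the number of pairs of $k$-element subsets of $\mathcal C$ on which $a$ has the same sum. Classify these pairs by the size $k-r$ of their intersection. By (B) we get $\mathbb E(\mathcal N(\mathcal C))\le H_m$, where $H_m=2^{km^2+O(m\log m)}$. By Markov's inequality, the expected proportion of sets $\mathcal C$ with $\mathcal N(\mathcal C)>m^2H_m$ is at most $m^{-2}$. By Lemma \ref{bc}, this proportion tends to $0$ almost surely.

Fix an outcome for which this and (C) hold, and put $A_m=a(Y_m)$. By (C) with length $1$, the function $a$ is injective on $Y_m$. After cancelling common terms, (C) also shows that $(A_m)$ is a $B_h$-system. For large $m$, at least half of the sets $\mathcal C$ satisfy both $|\mathcal C\cap Y_m|\ge|\mathcal C|/2$ and $\mathcal N(\mathcal C)\le m^2H_m$. For these, the Cauchy--Schwarz inequality gives
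\[
|\Sigma_k\,a(\mathcal C\cap Y_m)|\ge\binom{|\mathcal C\cap Y_m|}{k}^2\frac1{m^2H_m}\ge2^{km^2-O(m\log m)} .
\]
Now Lemma \ref{complete} applies, with $\delta/2$ in place of $\delta$. This proves Lemma \ref{crit}.

\subsection{Proof of Lemma \ref{labels}}

Part (i) follows from Lemma \ref{newton}. For the other parts we use
\[
\prod_{\sqrt\mu<i\le\mu}U_i\ge2^{\beta(\mu^2-\mu)}.
\]
To prove (ii), at each level $\mu$ select a side having $n_\mu$ distinct elements, and condition on the labels of the other side. Each label of each of the $n_\mu$ elements is then restricted to at most $k$ values. These labels are independent, and (ii) follows.

To prove (iii), condition on the labels of all elements other than $x_1,\dots,x_h$. By Lemma \ref{newton}, for each $i$ at most $h!$ values of $(u_i(x_1),\dots,u_i(x_h))$ are possible. This proves Lemma \ref{labels}.

\section{Proof of Theorem \ref{t1}}

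\subsection{Outline of the proof}

It is enough to prove $k(h)\le k$ for the following values of $k$, which we list with two further parameters:
\[
\begin{array}{c|ccc}
 & k & \beta & \lambda\\ \hline
2\le h\le 9 & 2h-1 & 0 & 1/2\\
10\le h\le19 & 2h-2 & 1/5 & 0.66\\
h\ge20 & 2h-1-\lfloor h/20\rfloor & 1/4 & (2h+1)/(3h)
\end{array}
\]
Put
\[
v=(1-\beta)k,\qquad Z=(k-h)\beta,\qquad c=2-\beta,\qquad \zeta=\frac{Z}{1-\lambda},\qquad \bar t=\max(t,\lambda).
\]
In all cases $v\ge h$ and
\begin{equation}\label{budget}
v+Z+h\beta=k .
\end{equation}

The three terms in \eqref{budget} are the shares of three kinds of digits. The first are Cilleruelo's discrete logarithms \cite{Ci}, which exclude a repeated sum whose terms have comparable levels. The second are check digits, obtained from the logarithms by random multipliers which change with the level. They force a repeated sum that has one small term to have many fairly small terms. Such sums are rare enough to be removed by deletion. By themselves, the check digits would make the $k$-term sums of one level too sparse, so we shift them by random functions of the labels. The third kind, the label digits, make these shifts cancel in an equality of $h$-term sums, while they still spread out the $k$-term sums.

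The outcome is governed by the following quantities. For $1\le r\le h$ and real numbers $1=t_1\ge\dots\ge t_r\ge0$, let $D_l=t_l+\dots+t_r$ and
\begin{align*}
F_0&=D_1-vt_r,\\
F_1&=cD_1-1-v-\zeta(1-\bar t_r),\\
F_l&=cD_l-t_l-\zeta(\bar t_{l-1}-\bar t_r)\qquad(2\le l\le r).
\end{align*}

\begin{lem}\label{ineq}
There is a number $\eta=\eta(h)\in(0,1/2]$ with the following property. For all $r$ and $t_1,\dots,t_r$ as above, there is an $l\in\{0,\dots,r\}$ such that $F_l\le-3\eta$, and such that $t_l<t_{l-1}$ if $l\ge2$.
\end{lem}

Put $\rho=1+\eta/(2h)$, and let $m_0\ge1/\eta$ be large. For $m\ge m_0$, let $X_m$ be the set of primes in $(2^{\rho m^2-1},2^{\rho m^2}]$. Thus $|X_m|=2^{\rho m^2+O(\log m)}$. All random choices below are independent of each other and of the labels.

For $i\ge1$, choose a prime $q_i$ uniformly from $(2^{v(2i-1)-1},2^{v(2i-1)}]$. These primes are distinct. For $x\in X_m$ and $i\le m$ we have $q_i<x$, and we let $e_i(x)\in\{0,\dots,q_i-2\}$ be the discrete logarithm of $x$ with respect to the least primitive root modulo $q_i$. Put $e_i(x)=0$ for $i>m$. Let $E(x)$ be the integer with the digits $e_i(x)$ and the radices $k\lceil2^{v(2i-1)}\rceil$. Then $\partial E=0$ if and only if $\partial e_i=0$ for all $i$.

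For $i\le m$, let $\nu(i,m)$ be the integer $\nu\ge0$ with
\[
\lambda m^2<i^2\lambda^{-\nu}\le m^2 .
\]
Choose $\omega(i,\nu)$ and $\tau(i,j,u)$ uniformly in $\mathbb R/\Z$, for all integers $i,j,u\ge1$ and $\nu\ge0$. Put $\omega_i(m)=\omega(i,\nu(i,m))$ for $i\le m$, and $\omega_i(m)=0$ for $i>m$. For $x\in X_m$ define
\[
\xi_i(x)=\omega_i(m)E(x)+\sum_{\sqrt m<j\le m}\tau(i,j,u_j(x))\quad(i\le m),\qquad \xi_i(x)=0\quad(i>m).
\]
The \emph{check digit} of index $i$ is
\[
z_i(x)=\bigl\lfloor2^{Z(2i-1)}\{\xi_i(x)\}\bigr\rfloor .
\]
For every configuration,
\begin{equation}\label{round}
\partial z_i=0\quad\text{implies}\quad\|\partial\xi_i\|\le k\,2^{-Z(2i-1)} .
\end{equation}

Let $a$ be the function whose digits of index $i$ are $e_i$, $z_i$ and the $h$ label digits, with the bounds $\lceil2^{v(2i-1)}\rceil$, $\lceil2^{Z(2i-1)}\rceil$ and $\pi_i$. By \eqref{budget}, it has property (A).

\begin{lem}\label{propB}
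The function $a$ has property (B).
\end{lem}

\begin{lem}\label{propC}
The function $a$ has property (C).
\end{lem}

Theorem \ref{t1} follows from these two lemmas and Lemma \ref{crit}. It remains to prove Lemmas \ref{ineq}--\ref{propC}.

\subsection{Proof of Lemma \ref{ineq}}

It suffices to show that the numbers $F_0,\dots,F_r$ cannot all be nonnegative. Indeed, continuity and compactness then give $\min_l F_l\le-3\eta$ for some $\eta>0$. Suppose that $F_l\le-3\eta$ with $l\ge2$ and $t_l=t_{l-1}$. As $F_l<0$, we have $t_{l-1}>t_r$. Let $l'>l$ be the first index with $t_{l'}<t_l$. Then $t_{l'}<t_{l'-1}=t_{l-1}$ and $F_{l'}\le F_l$, so we may use $l'$ in place of $l$.

Assume, therefore, that all $F_l\ge0$. Write $s=t_r$ and $\Delta=h-D_1$, so that $\Delta\ge\sum_{j\le r}(1-t_j)$. The inequality $F_0\ge0$ says that
\begin{equation}\label{f0}
vs+\Delta\le h .
\end{equation}
By \eqref{budget}, the inequality $F_1\ge0$ gives
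\begin{equation}\label{f1}
c\Delta\le2h-1-k\qquad\text{if }s\le\lambda .
\end{equation}

\noindent\textbf{Case 1.} $h\le9$. Here $F_1=2D_1-2h$, so $r=h$ and all $t_j=1$. Then $F_0=h-k<0$, a contradiction.

\medskip
\noindent\textbf{Case 2.} $10\le h\le19$. Here $c=1.8$, $v=1.6(h-1)$ and $\zeta\ge8/1.7$. Since $F_1\ge0$, we have $r\ge2$. The inequality $F_r\ge0$ gives $t_{r-1}\le\bar s+0.8s/\zeta\le1.17\bar s$. Hence $\Delta\ge2-2.17\bar s$. If $s\le\lambda$, then $c\Delta\ge1.8\cdot0.5678>1$, contrary to \eqref{f1}. If $s>\lambda$, then
\[
vs+\Delta\ge2+0.66(1.6h-3.77)=1.056h-0.4882>h,
\]
contrary to \eqref{f0}.

\medskip
\noindent\textbf{Case 3.} $h\ge20$. Here $c=7/4$. Put $c_j=c$ for $j<r$ and $c_r=c-1$. Let $\bar s<y\le1$, and take $l$ with $t_l<y\le t_{l-1}$. Since $F_l\ge0$,
\[
\sum_{j:\,t_j<y}c_jt_j=cD_l-s\ge cD_l-t_l\ge\zeta(y-\bar s).
\]
Multiply by $y^{-2}$ and integrate over $(\bar s,1]$. The $j$-th term on the left contributes at most $c_j(1-t_j)$, and $\sum_jc_j(1-t_j)\le c\Delta-(1-s)$. We obtain
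\begin{equation}\label{phi}
c\Delta\ge\Phi(\bar s),\qquad\text{where}\quad\Phi(x)=1-x+\zeta\Bigl(\log\frac1x-1+x\Bigr).
\end{equation}

Put $u=1-\lambda=(h-1)/(3h)\ge19/60$. Since $k\ge1.95h-1$, we have
\[
Zu\ge\frac{(0.95h-1)(h-1)}{12h}\ge\frac{0.95h-1.95}{12}.
\]
Expanding the logarithm, we get
\[
\Phi(\lambda)\ge u+Zu\Bigl(\frac12+\frac u3+\frac{u^2}4+\frac{u^3}5\Bigr)\ge\frac{19}{60}+0.636\cdot\frac{0.95h-1.95}{12}>\frac h{20}.
\]
If $s\le\lambda$, this and \eqref{phi} contradict \eqref{f1}.

Now let $s>\lambda$. The function $cvx+\Phi(x)$ increases on $[\lambda,1]$, since its derivative is at least
\[
cv-1-\frac Z\lambda\ge\frac{21k}{16}-1-\frac{3k}8>0 .
\]
Moreover, $v\lambda\ge(1.95h-1)(2h+1)/(4h)\ge0.975h-0.025$. Hence
\[
vs+\Delta\ge v\lambda+\frac{\Phi(\lambda)}c>0.975h-0.025+\frac h{35}>h,
\]
contrary to \eqref{f0}. This proves Lemma \ref{ineq}.

\subsection{Proof of Lemma \ref{propB}}

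We first average over the primes $q_i$, as in \cite{Ci}. Fix any configuration, and let $m=m_1$. If $\partial E=0$, then for every $i\le m$ the prime $q_i$ divides
\begin{equation}\label{div}
\prod_{j:\,m_j\ge i}x_j-\prod_{j:\,m_j\ge i}y_j .
\end{equation}
This integer is nonzero by unique factorization, and it has $O(m^2)$ prime factors. The $q_i$ are independent, and $q_i$ has $\gg2^{v(2i-1)}/i$ equally likely values. Hence
\begin{equation}\label{logs}
\mathbb P(\partial E=0)\le2^{-vm^2+O(m\log m)} .
\end{equation}

Now fix a configuration of length $r\le k$ formed by $2r$ distinct elements of $X_m$. By \eqref{digits}, \eqref{logs} and Lemma \ref{labels}(ii), the probability that it is matched and has $\partial a=0$ is at most $2^{-(v+r\beta)m^2+O(m\log m)}$. Here $v+r\beta\ge r$, because $v\ge(1-\beta)r$.

If the configuration is not matched and has $\partial a=0$, then $r>h$ by Lemma \ref{labels}(i). Condition on the $q_i$, the $\omega(i,\nu)$ and any labels for which it is not matched. For some $j$, some nonzero value $u$ of the label $u_j$ occurs a different number of times on the two sides. Thus $\tau(i,j,u)$ has a nonzero integer coefficient in $\partial\xi_i$ for every $i\le m$. It follows that $\partial\xi_1,\dots,\partial\xi_m$ are independent and uniform in $\mathbb R/\Z$. By \eqref{round}, all $\partial z_i$ vanish with conditional probability at most $2^{-Zm^2+O(m)}$. Together with \eqref{logs}, Lemma \ref{labels}(iii) and \eqref{budget}, this bounds the probability of the unmatched case by $2^{-km^2+O(m\log m)}$.

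Altogether, $\mathbb P(\partial a=0)\le2^{-rm^2+O(m\log m)}$. There are at most $2^{2rm^2}$ configurations in (B). This proves Lemma \ref{propB}.

\subsection{Proof of Lemma \ref{propC}}

Consider a type $\mathbf m=(m_1,\dots,m_r)$ with $r\le h$. Put $m=m_1$, $t_j=m_j^2/m^2$ and $t_0=1$, and fix an index $l=l(\mathbf m)$ given by Lemma \ref{ineq}. For $i\le m$, let
\[
b_i=\frac{i^2\lambda^{-\nu(i,m)}}{m^2}\in(\lambda,1].
\]
If $t_j\ge b_i$, then $i\le m_j$ and $\nu(i,m_j)=\nu(i,m)$, so $\omega_i(m_j)=\omega_i(m)$. If $t_j<b_i$, then $\omega_i(m_j)$ is either $0$ or a variable $\omega(i,\nu)$ with $\nu<\nu(i,m)$.

Suppose that $l\ge1$, and put $I=\{i\le m:\ t_r<b_i\le t_{l-1}\}$. For $\lambda\le y\le1$, we have $b_i\le y$ if and only if $\lambda^{\nu+1}m^2<i^2\le\lambda^\nu ym^2$ for some $\nu\ge0$. Therefore
\[
\sum_{i:\,b_i\le y}(2i-1)=\sum_{\nu\ge0}\Bigl(\lambda^\nu(y-\lambda)m^2+O(\lambda^{\nu/2}m)\Bigr)=\frac{y-\lambda}{1-\lambda}\,m^2+O(m),
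\]
and so
\begin{equation}\label{weight}
\sum_{i\in I}Z(2i-1)=\zeta(\bar t_{l-1}-\bar t_r)m^2+O(m).
\end{equation}

Write $E_j=E(x_j)-E(y_j)$. We call a configuration $(x_j,y_j)_{l\le j\le r}$ of type $(m_l,\dots,m_r)$ \emph{bad for $\mathbf m$} if the following conditions hold.
\begin{itemize}
\item[(a)] It is matched.
\item[(b)] If $l=1$, then $\partial E=0$.
\item[(c)] For every $i\in I$,
\[
\sum_{j:\,t_j<b_i}E_j\ne0\qquad\text{and}\qquad
\Bigl\|\sum_{j:\,t_j<b_i}\bigl(\omega_i(m_j)-\omega_i(m)\bigr)E_j\Bigr\|\le k\,2^{-Z(2i-1)} .
\]
\end{itemize}
Only indices $j\ge l$ occur in (c), because $b_i\le t_{l-1}$. We obtain the sets $Y_\mu$ from the sets $X_\mu$ by making the following deletions.
\begin{itemize}
\item[(D1)] For every configuration of length at most $h/2$ with $\partial E=0$, delete $x_1$.
\item[(D2)] For every type $\mathbf m$ of length at most $h$ with $l=l(\mathbf m)\ge1$, and every configuration which is bad for $\mathbf m$, delete $x_l$.
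\end{itemize}

\noindent\textbf{Few elements are deleted.} By \eqref{logs}, the expected proportion of $X_m$ deleted in (D1) because of one type with $m_1=m$ is at most
\[
2^{(\rho(h-1)-v)m^2+O(m\log m)}\ll2^{-\eta m^2},
\]
since $\rho(h-1)-v\le-1+\eta/2\le-3/4$.

Next fix a type $\mathbf m$ in (D2). The number of configurations of type $(m_l,\dots,m_r)$ with given values $n_\mu$ in Lemma \ref{labels}(ii) is $O(\prod_\mu|X_\mu|^{2n_\mu})$, and $\sum_\mu n_\mu\mu^2\le D_lm^2$. Hence the expected number of them that satisfy (a) is at most
\[
2^{(2\rho-\beta)D_lm^2+O(m)}\le2^{(cD_l+\eta)m^2+O(m)} .
\]
Condition (b) is independent of the labels, and for $l=1$ its probability is bounded by \eqref{logs}.

For (c), condition on the labels, on the $q_i$, and on all the variables $\omega(i,\nu)$ except $\omega_i(m)$, $i\in I$. The first requirement in (c) is then decided. If it holds, then $\omega_i(m)$ has a nonzero integer coefficient in the second sum in (c). These sums are therefore independent and uniform in $\mathbb R/\Z$. By \eqref{weight}, the conditional probability of (c) is at most
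\[
2^{-\zeta(\bar t_{l-1}-\bar t_r)m^2+O(m)} .
\]
We also have $|X_{m_l}|\gg2^{t_lm^2}$. So the expected proportion of $X_{m_l}$ deleted because of $\mathbf m$ is at most
\[
2^{(F_l+\eta)m^2+O(m\log m)}\ll2^{-\eta m^2}.
\]

At most $hm^h$ types of length at most $h$ have $m_1=m$. Summing over all types, we obtain
\[
\sum_{\mu\ge m_0}\mathbb E\left(\frac{|X_\mu\setminus Y_\mu|}{|X_\mu|}\right)\ll\sum_{m\ge m_0}m^h2^{-\eta m^2}<\infty .
\]
By Lemma \ref{bc}, $|Y_\mu|/|X_\mu|\to1$ almost surely.

\medskip
\noindent\textbf{No repeated sum remains.} Suppose that a configuration of type $\mathbf m$ and length $r\le h$, with all terms in $\bigcup Y_\mu$, has $\partial a=0$. By \eqref{digits} and Lemma \ref{labels}(i), it is matched and $\partial E=0$. Let $l=l(\mathbf m)$.

If $l=0$, we use \eqref{div}. The product $q_1\cdots q_{m_r}$ divides the nonzero integer $x_1\cdots x_r-y_1\cdots y_r$, so $vm_r^2-m_r\le\rho D_1m^2$. This gives
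\[
-F_0\le(\rho-1)h+\frac1m<3\eta,
\]
a contradiction.

If $l\ge1$, we show that the pairs with $j\ge l$ form a configuration which is bad for $\mathbf m$. Condition (a) holds because $l=1$ or $m_l<m_{l-1}$. Condition (b) holds as well.

To check (c), let $i\in I$. The pairs with $t_j\ge b_i$ and those with $t_j<b_i$ form two nonempty configurations. If $\sum_{t_j<b_i}E_j=0$, then both have $\partial E=0$. One of them has length at most $h/2$, which is impossible by (D1). This gives the first requirement in (c). The pairs of level at least $i$ form a matched configuration, so the variables $\tau$ cancel in $\partial\xi_i$. Since $\sum_jE_j=0$, we get
\[
\partial\xi_i=\sum_{j=1}^r\omega_i(m_j)E_j=\sum_{j:\,t_j<b_i}\bigl(\omega_i(m_j)-\omega_i(m)\bigr)E_j .
\]
The second requirement now follows from \eqref{round}. Thus $x_l$ was deleted in (D2), a contradiction. This proves Lemma \ref{propC}, and with it Theorem \ref{t1}.

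\section{Proof of Theorem \ref{t2}}

Put $\beta=1-h/k$ and $w=h+(k-h)^2/k$, so that $w+h\beta=k$. Choose $\delta>0$ with $1+\delta<w/\gamma$. If $m_0$ is large, we can successively choose pairwise disjoint sets
\[
X_m\subset S\cap[1,2^{wm^2}),\qquad|X_m|=\lceil2^{(1+\delta)m^2}\rceil\qquad(m\ge m_0).
\]
Let $e_1(x),e_2(x),\dots$ be the digits of $x$ in the mixed radix system with radices $V_i=\lceil2^{w(2i-1)}\rceil$. Then $e_i(x)=0$ for $x\in X_m$ and $i>m$.

Fix primes $P_i\in(kV_i,2kV_i]$. Choose residues $\tau(i,j,u)$ modulo $P_i$ uniformly, independently of each other and of the labels. For $x\in X_m$ and $i\le m$, let $z_i(x)$ be the least nonnegative residue of
\[
e_i(x)+\sum_{\sqrt m<j\le m}\tau(i,j,u_j(x))
\]
modulo $P_i$. Put $z_i(x)=0$ for $i>m$. Let $a$ be the function whose digits of index $i$ are $z_i$ and the $h$ label digits. It has property (A), since $w+h\beta=k$.

Suppose that a matched configuration has $\partial a=0$. The variables $\tau$ cancel, so $\partial e_i\equiv0\pmod{P_i}$ for all $i$. As $|\partial e_i|<P_i$, every $\partial e_i$ is zero. Hence
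\begin{equation}\label{inS}
x_1+\dots+x_r=y_1+\dots+y_r .
\end{equation}
For $r\le h$ this is impossible, because $S$ is a $B_h[1]$-set. By Lemma \ref{labels}(i), property (C) holds with $Y_m=X_m$, and (B) holds for $r\le h$.

It remains to check (B) for $h<r\le k$. At most $h!\,2^{(2r-h)m^2}$ of the configurations in (B) satisfy \eqref{inS}, because the other terms determine the multiset $\{x_1,\dots,x_h\}$. By Lemma \ref{labels}(ii), the matched configurations with $\partial a=0$ contribute at most $2^{(2r-h-r\beta)m^2+O(m)}$ to the expectation. Here
\[
2r-h-r\beta=r-h+\frac{rh}k\le r .
\]

Finally, fix a configuration and condition on labels for which it is not matched. There are $j$ and $u$ such that, for every $i\le m$, the variable $\tau(i,j,u)$ occurs in $\partial z_i$ modulo $P_i$ with a nonzero coefficient of absolute value at most $k<P_i$. So all $\partial z_i$ vanish with conditional probability at most $\prod_{i\le m}P_i^{-1}\le2^{-wm^2}$. By Lemma \ref{labels}(iii), the unmatched configurations contribute at most
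\[
2^{(2r-w-h\beta)m^2+O(m)}=2^{(2r-k)m^2+O(m)}\le2^{rm^2+O(m)} .
\]
Thus (B) holds, and Theorem \ref{t2} follows from Lemma \ref{crit}.

\begin{thebibliography}{99}

\bibitem{ACN} V. K. Amalladinne, J.-F. Chamberland, K. R. Narayanan. \textit{A coded compressed sensing scheme for unsourced multiple access}, IEEE Trans. Inform. Theory \textbf{66} (2020), 6509--6533.

\bibitem{BC} R. C. Bose, S. Chowla. \textit{Theorems in the additive theory of numbers}, Comment. Math. Helv. \textbf{37} (1962/63), 141--147.

\bibitem{Ci} J. Cilleruelo. \textit{Infinite Sidon sequences}, Adv. Math. \textbf{255} (2014), 474--486.

\bibitem{Co} S. D. Cohen. \textit{The distribution of polynomials over finite fields}, Acta Arith. \textbf{17} (1970), 255--271.

\bibitem{FJ} M. D. Fried, M. Jarden. \textit{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{GT} C. A. G\'omez, C. A. Trujillo. \textit{Una nueva construcci\'on de conjuntos $B_h$ modulares}, Matem\'aticas: Ense\~nanza Universitaria \textbf{19} (2011), 53--62.

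\bibitem{Ka} N. M. Katz. \textit{Factoring polynomials in finite fields: an application of Lang--Weil to a problem in graph theory}, Math. Ann. \textbf{286} (1990), 625--637.

\bibitem{KS1} S. Z. Kiss, Cs. S\'andor. \textit{Generalized asymptotic Sidon basis}, arXiv:1909.01714.

\bibitem{KS2} S. Z. Kiss, Cs. S\'andor. \textit{On $B_h[1]$-sets which are asymptotic bases of order $2h$}, arXiv:2202.13841.

\bibitem{Ni} W. Niu. \textit{An asymptotic Sidon basis of order $3-\eta$}, arXiv:2607.11351.

\bibitem{Pi} C. Pilatte. \textit{A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order 3}, Compos. Math. \textbf{160} (2024); arXiv:2303.09659.

\bibitem{Ru} I. Z. Ruzsa. \textit{An infinite Sidon sequence}, J. Number Theory \textbf{68} (1998), 63--71.

\end{thebibliography}

\end{document}
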